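\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{asm}{Assumption}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}_R}
\newcommand{\Var}{\mathbb{V}_R}
\newcommand{\Va}{V_{\mathrm{approx}}}
\newcommand{\Vc}{V_{\mathrm{conv}}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}

\title{\textbf{Sharp Design-Based Inference for Quasi-Experiments}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rambachan and Roth showed that heteroskedasticity-robust standard errors are conservative for the difference in means when units have unknown and unequal treatment probabilities, and they asked whether this conservativeness can be exploited. We determine how much of it can be removed. The sharp upper bound on the design-based variance is the value of a convex program in three variables. It is strictly below the conventional bound unless the two treatment arms have the same mean absolute deviation. For both the conventional and the sharp standard error, we prove a finite-sample coverage bound of Berry--Esseen type that places no condition on the treatment probabilities. We then show that intervals based on the sharp standard error are locally asymptotically minimax in length, including the intervals used for sensitivity analysis.
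\end{abstract}

\section{Introduction}

Many empirical studies observe an entire population, such as all U.S.\ states, and attribute uncertainty to the chance events that determined which units were treated. These events rarely give every unit the same chance of treatment. Rambachan and Roth (2020), henceforth RR, model this situation as an experiment whose assignment probabilities are unknown and may depend on the potential outcomes in any way. Their central result is that the usual confidence interval for the expectation of the difference in means (DIM) remains asymptotically valid. It is typically conservative, even when treatment effects are constant.

This leaves open how short a valid interval can be. RR raise the question in their discussion of sensitivity analysis (their Section 3.3). They note that the conservativeness cannot be consistently estimated, and suggest that auxiliary assumptions might bound it from below. The refinements available for randomized experiments do not provide an answer, since they can undercover once the probabilities differ across units.

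This paper answers the question without auxiliary assumptions. We first derive the largest variance of the DIM that is compatible with the outcome distributions in the two arms (Proposition \ref{p:sharp}). Its sample analog is
\begin{equation}\label{e:shat}
\hat s_*^2=\min_{m_1,m_0,t}\Bigg\{\frac1{N_1^2}\sum_{i:D_i=1}\big(|Y_i-m_1|+N_1t\big)_+^2+\frac1{N_0^2}\sum_{i:D_i=0}\big(|Y_i-m_0|-N_0t\big)_+^2\Bigg\},
\end{equation}
where $x_+=\max\{x,0\}$. Fixing $t=0$ gives the heteroskedasticity-robust estimator $\hat s^2$. Allowing $t$ to vary lowers it by at least $(\hat M_1-\hat M_0)^2/N$, where $\hat M_d$ is the mean absolute deviation in arm $d$. With arms of equal size the variance can fall by as much as one half.

We next bound the coverage error in every finite population, for both $\hat s$ and $\hat s_*$ (Proposition \ref{p:cover}). The bound depends only on the arm sizes and the two outcome distributions. It is of order $N^{-1/2}$ under bounded standardized third moments and comparable arm sizes. In particular, two of RR's three regularity conditions are not needed for coverage. These are the two that restrict the amount of randomness in the assignment and the joint behavior of the potential outcomes, neither of which the data reveal.

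Finally, we show that no further improvement is possible in RR's model (Proposition \ref{p:opt}). When the DIM is unbiased, no valid confidence set, however constructed, has asymptotically smaller worst-case expected length than $\hat\tau\pm z_{1-\alpha/2}\hat s_*$. When the bias is only known to be bounded, the Imbens--Manski interval based on $\hat s_*$ has the smallest worst-case length among valid intervals.

\paragraph{Related work:} The model, the conventional variance bound and the sensitivity analysis are due to RR, who build on H\'ajek's (1964) theory of rejective sampling. We strengthen their Propositions 3.2--3.4. For completely randomized experiments, Neyman (1923) improved the conventional bound by the Cauchy--Schwarz inequality. Robins (1988) found the sharp bound for binary outcomes, Aronow, Green and Lee (2014) for general outcomes, and Mikhaeil and Green (2024) for regression adjustment. Klosin and Roth (2026) construct admissible quadratic variance estimators for general designs. All of these papers take the design as known. Abadie, Athey, Imbens and Wooldridge (2020) reduce conservativeness by using covariates, which we do not require. To our knowledge, the sharp bound under unknown probabilities has not been derived before.

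Several of our tools are borrowed. The variance bound is a duality result of the kind found in unbalanced optimal transport (Liero, Mielke and Savar\'e, 2018). Berger (1998) gave a Berry--Esseen bound for unstudentized statistics under rejective sampling, with constants that depend on moment and variance bounds. We need an absolute constant, which we obtain from the conditioning formula used by Erd\H{o}s and R\'enyi (1959) and H\"oglund (1978), together with Tikhomirov's (1980) differential equation method. Linearizing a studentized statistic and controlling the remainder by a concentration inequality follows Chen and Shao (2007). Our lower bound is a local asymptotic minimax argument in the tradition of H\'ajek and Le Cam. The optimal length under bounded bias has the form familiar from Donoho (1994).

\section{Data-Generating Process}

There are $N$ units with fixed potential outcomes $Y_i(1),Y_i(0)$. We observe a treatment indicator $D_i$ and the outcome $Y_i=Y_i(D_i)$. The arm sizes $N_1\ge1$ and $N_0=N-N_1\ge1$ are fixed. We maintain RR's assignment mechanism throughout.

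\begin{asm}\label{a:rej}
For some unknown $p_1,\dots,p_N\in[0,1]$, the vector $D$ is distributed as $N$ independent Bernoulli$(p_i)$ variables conditioned on their sum being $N_1$.
\end{asm}

The $p_i$ may be related to the potential outcomes in any way. A \emph{finite population} is a specification of the $p_i$ and the potential outcomes.

\paragraph{Notation:} We write $\PR$, $\E_R$ and $\Var$ for probability, expectation and variance over $D$. Let
\[
\pi_i=\PR(D_i=1),\qquad v_i=\pi_i(1-\pi_i),\qquad v=\textstyle\sum_iv_i .
\]
To treat the arms symmetrically, put $\pi_{1i}=\pi_i$, $\pi_{0i}=1-\pi_i$, $D_{1i}=D_i$ and $D_{0i}=1-D_i$. Let $F_d$ be the distribution with mass $\pi_{di}/N_d$ at $Y_i(d)$. This is the expected empirical distribution of outcomes in arm $d$. Its mean is $\mu_d$, its variance is $\sigma_d^2$, and its mean absolute deviation is $M_d=\int|y-\mu_d|\,dF_d$. We set $y_{di}=(Y_i(d)-\mu_d)/N_d$. The standard normal distribution function, density and quantiles are $\Phi$, $\varphi$ and $z_a$.

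\section{Analysis of the Difference in Means Estimator}

The DIM is $\hat\tau=N_1^{-1}\sum_iD_iY_i-N_0^{-1}\sum_i(1-D_i)Y_i$. Its expectation is $\theta=\mu_1-\mu_0$, and
\[
\hat\tau-\theta=\sum_i(D_i-\pi_i)(y_{1i}+y_{0i}).
\]
As in RR, $\theta=\tau_{EATT}+b$. Here $\tau_{EATT}=N_1^{-1}\sum_i\pi_i(Y_i(1)-Y_i(0))$ is the expected average effect on the treated, and $b=N_1^{-1}\sum_i\pi_iY_i(0)-\mu_0$ is the selection bias. We study inference on $\theta$ first and return to $\tau_{EATT}$ in Section \ref{s:sens}.

\subsection{The Sharp Bound on the Variance}

For $x\in\mathbb R^N$ let $H(x)=\min_\gamma\sum_iv_i(x_i-\gamma)^2$. RR work with H\'ajek's approximation $\Va=H(y_1+y_0)$ to $\Var[\hat\tau]$. The following lemma controls the approximation error in any finite population.

\begin{lem}\label{l:var}
For every $x\in\mathbb R^N$,
\[
H(x)\le \Var\Big[\sum_iD_ix_i\Big]\le\big(1+\min\{1,2/v\}\big)H(x).
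\]
\end{lem}

The first inequality is Theorem 1.1 of Cesari and Colomboni (2026), applied to the units with $v_i>0$. They also record the upper bound with factor 2. We use the first inequality only as $v\to\infty$, where H\'ajek's (1964) Theorem 6.1 would suffice.

RR prove that $\Va\le\Vc:=\sigma_1^2/N_1+\sigma_0^2/N_0$. To find the best bound that depends only on the arm sizes and $F_1,F_0$, fix $\rho\in(0,1)$ and distributions $G_1,G_0$ with finite second moments. Call a law $P$ of $(\Pi,Y(1),Y(0))\in[0,1]\times\mathbb R^2$ \emph{compatible} with $(\rho,G_1,G_0)$ if, for all bounded measurable $f$,
\[
\E_P[\Pi f(Y(1))]=\rho\int f\,dG_1,\qquad \E_P[(1-\Pi)f(Y(0))]=(1-\rho)\int f\,dG_0 .
\]
Define
\begin{align*}
\mathcal H(P)&=\min_\gamma\E_P\Big[\Pi(1-\Pi)\Big(\frac{Y(1)}\rho+\frac{Y(0)}{1-\rho}-\gamma\Big)^2\Big],\\
\cV(\rho,G_1,G_0)&=\min_{m_1,m_0,t}\Big\{\frac1\rho\int\big(|y-m_1|+\rho t\big)_+^2dG_1+\frac1{1-\rho}\int\big(|y-m_0|-(1-\rho)t\big)_+^2dG_0\Big\}.
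\end{align*}
In a finite population, the empirical law $P$ of $(\pi_i,Y_i(1),Y_i(0))$ is compatible with $(N_1/N,F_1,F_0)$, and $\mathcal H(P)=N\Va$.

\begin{prop}[Sharp variance bound]\label{p:sharp}
The maximum of $\mathcal H(P)$ over compatible laws is attained and equals $\cV(\rho,G_1,G_0)$. In particular, every finite population satisfies
\[
\Va\le V_*:=N^{-1}\cV(N_1/N,F_1,F_0).
\]
\end{prop}

The estimator $\hat s_*^2$ in \eqref{e:shat} is $V_*$ evaluated at the two empirical distributions. Proposition \ref{p:opt} below shows that the exact variances of actual finite populations attain the bound in the limit.

\begin{cor}\label{c:mad}
In every finite population,
\[
\frac{\min\{N_1,N_0\}}N\,\Vc\le V_*\le\Vc-\frac{(M_1-M_0)^2}N ,
\]
and $V_*=\Vc$ if and only if $M_1=M_0$. The same statements hold for the sample analogs.
\end{cor}

To see why absolute deviations appear, note that RR's condition for $\Va=\Vc$ is $\pi_iy_{1i}=(1-\pi_i)y_{0i}$ for all $i$. Taking absolute values and summing gives $M_1=M_0$. A gap between the two mean absolute deviations is therefore observable evidence of conservativeness. The corollary shows that it is the only such evidence.

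\paragraph{Example: Size of the gain.} Let $N_1=N_0$, and let $F_d$ put equal mass on $\mu_d\pm\sigma_d$. Then $V_*=\Vc-(\sigma_1-\sigma_0)^2/N$, since equal probabilities and comonotone outcomes attain this value. The variance falls by 20\% when $\sigma_1=3\sigma_0$, and by 50\% when $\sigma_0=0$. $\blacktriangle$

\paragraph{Example: Failure of the bounds for randomized experiments.} Suppose half of the units have $\pi_i=0.2$ and $Y_i(1)=Y_i(0)=0$. The other half have $\pi_i=0.8$ and $(Y_i(1),Y_i(0))=\pm(1,4)$, with the two signs equally frequent. Then $b=0$ and $\Va=V_*=\Vc=8/N$. Applied to $F_1$ and $F_0$, Neyman's Cauchy--Schwarz bound is $7.2/N$ and the Aronow--Green--Lee bound is $5.6/N$. A nominal 95\% interval based on the latter has limiting coverage of about 90\%. $\blacktriangle$

\subsection{Coverage of Confidence Intervals}

Some restriction on outliers is unavoidable, because a rarely treated unit with an enormous $Y_i(1)$ can move $\theta$ without being seen. We measure outliers by a truncated third moment. With $g(x)=\min\{x^2,|x|^3\}$, let
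\[
\Lambda(V)=\sum_{d=0,1}\Big\{N_d^{-1/2}+\sum_i\pi_{di}\,g\big(y_{di}/\sqrt V\big)\Big\}.
\]
This is a function of $V$, the arm sizes, $F_1$ and $F_0$ only. In this subsection and the next, $(\hat S,V)$ stands for either $(\hat s,\Vc)$ or $(\hat s_*,V_*)$.

\begin{prop}[Finite-sample coverage]\label{p:cover}
For each $z>0$ there is a constant $C_z$, depending only on $z$, such that in every finite population with $V>0$,
\[
\max\big\{\PR(\hat\tau-\theta>z\hat S),\ \PR(\theta-\hat\tau>z\hat S)\big\}\le1-\Phi(z)+C_z\Lambda(V).
\]
Moreover, $\E_R[\hat S^2]\le V$ and $\Var[\hat\tau]\le(1+C\Lambda(V)^2)V$ for an absolute constant $C$.
\end{prop}

RR's Assumption 3.1 has three parts: (a) $v\to\infty$; (b) a Lindeberg condition on $y_{1i}+y_{0i}$ with weights $v_i$; and (c) $\max_i(Y_i(d)-\mu_d)^2/(N_d\sigma_d^2)\to0$ for $d=0,1$. Part (c) alone forces $N_d\to\infty$ and $\max_{d,i}y_{di}^2/\Vc\to0$, and hence $\Lambda(\Vc)\to0$. The conventional interval is therefore valid without (a) and (b). If $N_1/N$ stays away from 0 and 1, Corollary \ref{c:mad} gives $\Lambda(V_*)=O(\Lambda(\Vc))$, so the same is true of the shorter interval. If in addition the standardized third absolute moments of $F_1$ and $F_0$ are bounded, then $\Lambda(V_*)=O(N^{-1/2})$.

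\subsection{Sensitivity Analyses and Optimality}\label{s:sens}

Fix $\alpha\in(0,1/2)$ and suppose that $b\in[\underline b,\overline b]$. Following RR, consider the Imbens and Manski (2004) interval
\[
\cC(\hat S)=\big[\hat\tau-\overline b-c\hat S,\ \hat\tau-\underline b+c\hat S\big],\qquad
\Phi\big(c+(\overline b-\underline b)/\hat S\big)-\Phi(-c)=1-\alpha ,
\]
with $c\hat S=0$ when $\hat S=0$. If $\underline b=\overline b=0$, this is $\hat\tau\pm z_{1-\alpha/2}\hat S$.

\begin{prop}[Consistency and limiting coverage]\label{p:asym}
Along any sequence of finite populations with $\Lambda(V)\to0$:
\begin{enumerate}
\item $\E_R|\hat S^2/V-1|\to0$.
\item If $\Va/V\to r^2\in[0,1]$, then $(\hat\tau-\theta)/\hat S\xrightarrow{d}\mathcal N(0,r^2)$.
\item If $b\in[\underline b,\overline b]$, where the bounds may vary along the sequence, then $\liminf\PR(\tau_{EATT}\in\cC(\hat S))\ge1-\alpha$.
\end{enumerate}
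\end{prop}

We now ask whether any other procedure can do better. Fix $B\ge0$, arm sizes with $N_1/N\to\rho\in(0,1)$, and distributions $G_1,G_0$ with finite positive variances. Write $\cV=\cV(\rho,G_1,G_0)$, which is positive. Call a sequence of sets $\mathcal P_N$ of finite populations \emph{local} if
\[
\sup_{\mathcal P_N}W_2(F_d,G_d)\to0\quad(d=0,1),\qquad\sup_{\mathcal P_N}|b|\le B/\sqrt N ,
\]
where $W_2$ is the quadratic Wasserstein distance. A confidence set $\cC$ may be any measurable, possibly randomized, function of $(D_i,Y_i)_{i\le N}$. It is \emph{valid} on $\mathcal P_N$ if $\liminf_N\inf_{\mathcal P_N}\PR(\tau_{EATT}\in\cC)\ge1-\alpha$. Let $|\cC|$ be its Lebesgue measure, and let $\chi>B$ solve
\[
\Phi\big((\chi-B)/\sqrt\cV\big)+\Phi\big((\chi+B)/\sqrt\cV\big)-1=1-\alpha .
\]
When $B=0$, we have $\chi=z_{1-\alpha/2}\sqrt\cV$.

\begin{prop}[Optimality]\label{p:opt}\hfill
\begin{enumerate}
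\item On every local sequence, the interval $\cC(\hat s_*)$ with $\overline b=-\underline b=B/\sqrt N$ is valid, and $\sqrt N|\cC(\hat s_*)|\to2\chi$ in $L^1$, uniformly over $\mathcal P_N$.
\item There is a local sequence on which $N\Var[\hat\tau]\to\cV$ uniformly and the following hold.
\begin{enumerate}
\item If $B=0$, every valid confidence set satisfies $\liminf_N\sup_{\mathcal P_N}\sqrt N\,\E_R|\cC|\ge2\chi$.
\item For any $B\ge0$, every valid confidence interval satisfies, for all $\chi'<\chi$,
\[
\liminf_N\sup_{\mathcal P_N}\PR\big(\sqrt N|\cC|>2\chi'\big)>0 .
\]
\end{enumerate}
The populations in this sequence satisfy RR's conditions (a)--(c), and their average treatment effect equals $\tau_{EATT}$.
\end{enumerate}
\end{prop}

The lower bound holds at every $(\rho,G_1,G_0)$, so the same interval is optimal whatever the outcome distributions. It also shows that knowing $b=0$ does not permit a smaller standard error.

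The proof uses the full freedom of RR's model. The least favorable populations contain units with $p_i\in\{0,1\}$, and a vanishing fraction of them have never-observed outcomes that may grow with $N$. Known overlap bounds, outcome bounds or informative covariates may allow shorter intervals.

\subsection{Implications for Difference-in-Differences Estimation}

The two-period difference-in-differences estimator is the DIM for the change in the outcome, so all of the results apply to it. Under no anticipation, $b=0$ is RR's design-based parallel trends assumption, and bounds on $b$ are bounds on its violation. The only change in practice is to compute \eqref{e:shat} from the first differences in place of the unit-clustered variance.

\section{Extensions}

The sharp standard error can also be computed from estimated influence values. For clustered assignment, let $i$ index the clusters. Given fixed numbers $\psi_{1i},\psi_{0i}$, define $V_*$ and $\Lambda$ from the artificial outcomes $Y_i(1)=N_1\psi_{1i}$ and $Y_i(0)=-N_0\psi_{0i}$.

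\begin{cor}\label{c:lin}
Suppose that $\Lambda(V_*)\to0$, that an estimator satisfies
\[
\hat\beta-\beta=\sum_i(D_i-\pi_i)(\psi_{1i}-\psi_{0i})+o_p(\sqrt{V_*}),
\]
and that $\sum_i(\hat\psi_i-\psi_{D_i,i})^2=o_p(V_*)$. Let
\[
\hat s_\psi^2=\min_{a_1,a_0,t}\Big\{\sum_{i:D_i=1}(|\hat\psi_i-a_1|+t)_+^2+\sum_{i:D_i=0}(|\hat\psi_i-a_0|-t)_+^2\Big\}.
\]
Then $\hat\beta\pm z_{1-\alpha/2}\hat s_\psi$ covers $\beta$ with limiting probability at least $1-\alpha$, and $\hat s_\psi^2$ never exceeds the sandwich variance $\sum_i\hat\psi_i^2$.
\end{cor}

RR use expansions of this form for regression and instrumental variables estimators. We claim validity here, but not optimality.

\section{Conclusion}

Unknown selection into treatment rules out the variance refinements designed for randomized experiments, but it does not make the conventional standard error the best available. The removable part of its conservativeness is given by a three-variable convex program, and removing it yields asymptotically shortest intervals. We have not computed the constants in our finite-sample bounds. Like $\hat s^2$, the estimator $\hat s_*^2$ has no degrees-of-freedom correction, and its behavior in very small populations remains to be studied.

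\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Abadie, A., S. Athey, G. Imbens and J. Wooldridge (2020). Sampling-based versus design-based uncertainty in regression analysis. \emph{Econometrica} 88.

Aronow, P., D. Green and D. Lee (2014). Sharp bounds on the variance in randomized experiments. \emph{Ann. Statist.} 42.

Berger, Y. (1998). Rate of convergence to normal distribution for the Horvitz--Thompson estimator. \emph{J. Statist. Plann. Inference} 67.

Cesari, T. and R. Colomboni (2026). Sharp normalized covariance bounds and constant-stretch correlated sampling on the hypersimplex. arXiv:2607.13990.

Chen, L. and Q.-M. Shao (2007). Normal approximation for nonlinear statistics using a concentration inequality approach. \emph{Bernoulli} 13.

Chen, X.-H., A. Dempster and J. Liu (1994). Weighted finite population sampling to maximize entropy. \emph{Biometrika} 81.

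Darroch, J. (1964). On the distribution of the number of successes in independent trials. \emph{Ann. Math. Statist.} 35.

Donoho, D. (1994). Statistical estimation and optimal recovery. \emph{Ann. Statist.} 22.

Erd\H{o}s, P. and A. R\'enyi (1959). On the central limit theorem for samples from a finite population. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 4.

H\'ajek, J. (1964). Asymptotic theory of rejective sampling with varying probabilities from a finite population. \emph{Ann. Math. Statist.} 35.

H\"oglund, T. (1978). Sampling from a finite population: a remainder term estimate. \emph{Scand. J. Statist.} 5.

Imbens, G. and C. Manski (2004). Confidence intervals for partially identified parameters. \emph{Econometrica} 72.

Klosin, S. and J. Roth (2026). Simple standard errors for complicated (quasi-)experimental designs. arXiv:2610.12674.

Liero, M., A. Mielke and G. Savar\'e (2018). Optimal entropy-transport problems and a new Hellinger--Kantorovich distance between positive measures. \emph{Invent. Math.} 211.

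Mikhaeil, J. and D. Green (2024). Sharp bounds on the variance of general regression adjustment in randomized experiments. arXiv:2411.00191.

Neyman, J. (1923). On the application of probability theory to agricultural experiments. Translated in \emph{Statist. Sci.} 5 (1990).

Rambachan, A. and J. Roth (2020). Design-based uncertainty for quasi-experiments. arXiv:2008.00602. Numbering refers to the revised version.

Robins, J. (1988). Confidence intervals for causal parameters. \emph{Statist. Med.} 7.

Tikhomirov, A. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.} 25.\par}

\appendix
\section{Proofs for Results in Main Text}

Throughout, $C$ denotes an absolute constant and $C_z$ a constant depending only on $z$. Both may change from line to line.

\paragraph{Proof of Lemma \ref{l:var}}
\begin{proof}
Only the upper bound needs proof. Let $D'$ be an independent copy of $D$, and let $A=\{i:D_i\ne D_i'\}$ have $2k$ elements. The probability of $(D,D')$ depends only on $D+D'$. Given $D+D'$, the signs $(D_i-D_i')_{i\in A}$ are therefore uniform among those with sum zero, and any two have correlation $-1/(2k-1)$. Together with $\sum_jD_j=N_1$, this gives
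\begin{equation}\label{e:neg}
w_{ij}:=-\mathrm{Cov}_R(D_i,D_j)\ge0\quad(i\ne j),\qquad\sum_{j\ne i}w_{ij}=v_i .
\end{equation}
Since $\PR(i\in A)=2v_i$, it also gives
\[
\Var\Big[\sum_iD_ix_i\Big]\le\frac12\E_R\Big[\frac{2k}{2k-1}\sum_{i\in A}x_i^2\Big]\le\sum_{i:v_i>0}v_ix_i^2\big(1+\E_R[1/k\mid D_i=1,D_i'=0]\big).
\]
We may shift $x$ by a constant, so it suffices to bound the conditional expectation by $\min\{1,2/v\}$.

Condition on $D_i=1$ and $D_i'=0$. Then $k=1+\sum_{j\ne i}D_j(1-D_j')\ge1$. The two copies remain independent and satisfy Assumption \ref{a:rej} on the other units. By \eqref{e:neg} the summands are nonpositively correlated, so the variance of $k$ is at most its mean $\bar k$. Hence
\[
\E[\bar k/k]=1+\E\big[(k-\bar k)^2/(k\bar k)\big]\le2 .
\]
Finally,
\[
\bar k=1+\sum_{j\ne i}\Big(\pi_j-\frac{w_{ij}}{\pi_i}\Big)\Big(1-\pi_j-\frac{w_{ij}}{1-\pi_i}\Big)\ge1+v-v_i-\max\{\pi_i,1-\pi_i\}\ge v .\qedhere
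\]
\end{proof}

\paragraph{The convex program.} Let $\nu_1,\nu_0$ be nonzero finite measures on $\mathbb R$ with finite second moments. For $(a_1,a_0,t)\in\mathbb R^3$ put
\[
r_1(y)=(|y-a_1|+t)_+,\qquad r_0(y)=(|y-a_0|-t)_+,\qquad Q(a_1,a_0,t)=\sum_d\int r_d^2\,d\nu_d .
\]
Each $r_d$ is convex and 1-Lipschitz in $y$, and $Q$ is convex. We repeatedly use
\begin{gather}
|y_1+y_0-a_1-a_0|\le r_1(y_1)+r_0(y_0),\label{e:tri}\\
p(1-p)(r_1+r_0)^2=pr_1^2+(1-p)r_0^2-\big(pr_1-(1-p)r_0\big)^2 .\label{e:id}
\end{gather}

\begin{lem}\label{l:bal}
The function $Q$ has a minimizer. At a minimizer there are functions $\omega_d^+,\omega_d^-\ge0$ with $\omega_d^++\omega_d^-=1$, and with $\omega_d^\pm(y)=1$ when $\pm(y-a_d)>0$, such that the four integrals $\int\omega_d^\pm r_d\,d\nu_d$ have a common value $W$.
\end{lem}
\begin{proof}
We have $r_1\ge t$, $r_0\ge-t$ and $r_1(y_1)+r_0(y_0)\ge|y_1-a_1|+|y_0-a_0|$. Thus $Q$ is coercive and has a minimizer. Differentiating in $t$ gives $\int r_1\,d\nu_1=\int r_0\,d\nu_0=:2W$. The one-sided derivatives in $a_d$ show that each of $\int_{y>a_d}r_d\,d\nu_d$ and $\int_{y<a_d}r_d\,d\nu_d$ is at most $W$. Choose $\omega_d^\pm(a_d)$ to split the remaining mass at $a_d$.
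\end{proof}

\paragraph{Proof of Proposition \ref{p:sharp}}
\begin{proof}
Write $\rho_1=\rho$ and $\rho_0=1-\rho$, and use the coordinates $y_d=Y(d)/\rho_d$. Let $\nu_d$ be $\rho_d$ times the law of $y_d$ under $G_d$, so that $\cV=\min Q$. Fix a minimizer. For any compatible $P$, taking $\gamma=a_1+a_0$ and using \eqref{e:tri} and \eqref{e:id} gives
\[
\mathcal H(P)\le\E_P\big[\Pi r_1(y_1)^2+(1-\Pi)r_0(y_0)^2\big]=\cV .
\]
If $\cV=0$, any compatible law attains the bound, for instance $\Pi\equiv\rho$ with independent outcomes.

Otherwise $W>0$ in Lemma \ref{l:bal}. Define measures on pairs $(y_1,y_0)$ by
\[
\Gamma^\pm=W^{-1}(\omega_1^\pm r_1\nu_1)\otimes(\omega_0^\pm r_0\nu_0),\qquad\Gamma=\Gamma^++\Gamma^- .
\]
Each $\Gamma^\pm$ has mass $W$, and $\Gamma$ has marginals $r_1\nu_1$ and $r_0\nu_0$. Almost everywhere under $\Gamma^\pm$, both $r_d$ are positive and
\begin{equation}\label{e:tight}
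y_1+y_0-a_1-a_0=\pm(r_1+r_0).
\end{equation}
Let $P$ be the sum of three parts:
\begin{itemize}
\item the measure $(1/r_1+1/r_0)\Gamma$, with $\Pi=r_0/(r_1+r_0)$;
\item the restriction of $\nu_1$ to $\{r_1=0\}$, with $\Pi=1$ and $y_0=0$;
\item the restriction of $\nu_0$ to $\{r_0=0\}$, with $\Pi=0$ and $y_1=0$.
\end{itemize}
On the first part, $\Pi\,dP=d\Gamma/r_1$ and $(1-\Pi)\,dP=d\Gamma/r_0$. Hence $\Pi\,dP$ has $y_1$-marginal $\nu_1$, and $(1-\Pi)\,dP$ has $y_0$-marginal $\nu_0$. So $P$ has total mass one and is compatible.

Moreover, $\Pi(1-\Pi)\,dP=d\Gamma/(r_1+r_0)$. By \eqref{e:tight}, the integral of $y_1+y_0-a_1-a_0$ against this measure is $W-W=0$. Thus $\gamma=a_1+a_0$ is optimal in $\mathcal H(P)$, and
\[
\mathcal H(P)=\int(r_1+r_0)\,d\Gamma=\int r_1^2\,d\nu_1+\int r_0^2\,d\nu_0=\cV .\qedhere
\]
\end{proof}

\paragraph{Proof of Corollary \ref{c:mad}}
\begin{proof}
Now take $\nu_d=\sum_i\pi_{di}\delta_{y_{di}}$, so that $V_*=\min Q$ and $\Vc=Q(0,0,0)$. Dropping the positive parts gives
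\[
Q(0,0,t)\le\Vc+2t(M_1-M_0)+Nt^2 .
\]
Minimizing over $t$ proves the upper bound. Dropping the positive parts changes $Q$ by at most $Nt^2$, so
\[
Q(a_1,a_0,t)=\Vc+2t(M_1-M_0)+O(a_1^2+a_0^2+t^2).
\]
If $M_1=M_0$, the origin is a stationary point of a convex function and hence a minimizer. For the lower bound, apply Proposition \ref{p:sharp} to $\Pi\equiv N_1/N$ with independent outcomes, which gives
\[
V_*\ge\frac{N_0}N\frac{\sigma_1^2}{N_1}+\frac{N_1}N\frac{\sigma_0^2}{N_0}.
\]
These arguments apply to any pair of distributions with finite variances, including the empirical ones.
\end{proof}

\paragraph{Proof of Proposition \ref{p:cover}}
\begin{proof}
Rescale so that $V=1$, put $L=8\Lambda(V)$, and keep $\nu_d=\sum_i\pi_{di}\delta_{y_{di}}$. Let $(a_1,a_0,t)$ minimize $Q$ in the sharp case, and be the origin in the conventional case. Write $r_{di}=r_d(y_{di})$. In both cases
\[
\sum_{d,i}\pi_{di}r_{di}^2=1,\qquad\hat S^2\le\sum_{d,i}D_{di}r_{di}^2 ,
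\]
so $\E_R[\hat S^2]\le1$. For the other claims we may assume that $L$ is below a small constant. Otherwise they follow by enlarging $C_z$ and $C$, since $\Var[\hat\tau]\le2\Va\le2$.

\emph{Step 1: Truncation.} By Jensen's inequality, $r_d(0)\le N_d^{-1}\sum_i\pi_{di}r_{di}\le N_d^{-1/2}$. Thus $r_{di}\le N_d^{-1/2}+|y_{di}|$. Since $g(x+y)\le8g(x)+8g(y)$, we get $\sum\pi_{di}g(r_{di})\le L$. With $\bar r_{di}=r_{di}1\{r_{di}\le1\}$, this implies
\[
\sum\pi_{di}\bar r_{di}^3\le L,\qquad\sum\pi_{di}r_{di}^21\{r_{di}>1\}\le L .
\]
By \eqref{e:tri}, we can write $y_{1i}+y_{0i}-a_1-a_0=c_{1i}+c_{0i}$ with $|c_{di}|\le r_{di}$. Define
\begin{gather*}
\bar c_i=\sum_dc_{di}1\{r_{di}\le1\},\qquad\delta_i=\bar r_{1i}^2-\bar r_{0i}^2,\\
T=\sum_i(D_i-\pi_i)\bar c_i,\qquad\Delta=\sum_i(D_i-\pi_i)\delta_i,\qquad U=\sum_{d,i}D_{di}\bar r_{di}^2 .
\end{gather*}
Then $U=\E_R[U]+\Delta$ and $\E_R[U]\ge1-L$. With probability at least $1-L$, we have $D_{di}=0$ whenever $r_{di}>1$. On that event $|\hat\tau-\theta-T|\le\sum\pi_{di}r_{di}1\{r_{di}>1\}$, so
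\begin{equation}\label{e:trunc}
\PR(|\hat\tau-\theta-T|>L)\le L .
\end{equation}
From \eqref{e:id} and $v_i\le\pi_{di}$,
\begin{equation}\label{e:mom}
\sum v_i\bar c_i^2\le1,\qquad\sum v_i|\bar c_i|^3\le4L,\qquad\sum v_i|\delta_i|^{3/2}\le L,\qquad|\delta_i|\le1 .
\end{equation}
In particular, $\Var[\Delta]\le2L$ by Lemma \ref{l:var}. Since $\sqrt H$ is a seminorm, \eqref{e:id} also gives
\begin{equation}\label{e:semi}
\big|\sqrt{\Va}-\sqrt{H(\bar c)}\big|\le\sqrt L .
\end{equation}

By H\"older's inequality, $H(\bar c)\le v^{1/3}(4L)^{2/3}$. If $vL^2$ is below a small absolute constant, then $\Va\le1/2$ and so $\Var[\hat\tau]\le1$. Otherwise $2/v\le CL^2$. In either case Lemma \ref{l:var} gives $\Var[\hat\tau]\le1+CL^2$.

\emph{Step 2: A lower bound on the standard error.} We claim that
\begin{equation}\label{e:low}
\PR\big(\hat S^2<(1-L)U-L\big)\le CL .
\end{equation}
In the conventional case,
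\[
\hat s^2=\sum_{d,i}D_{di}y_{di}^2-\sum_dN_d^{-1}\Big(\sum_iD_{di}y_{di}\Big)^2 .
\]
The first term is at least $U$. By Lemma \ref{l:var}, the second has mean at most $2/N_1+2/N_0\le2L^2$. Markov's inequality gives \eqref{e:low}.

In the sharp case, take $\omega_{di}^\pm=\omega_d^\pm(y_{di})$ and $W$ from Lemma \ref{l:bal}. By the Cauchy--Schwarz inequality,
\[
4W\ge\sum\pi_{di}\bar r_{di}\ge\frac{(\sum\pi_{di}\bar r_{di}^2)^2}{\sum\pi_{di}\bar r_{di}^3}\ge\frac{(1-L)^2}L .
\]
Each $\hat W_d^\pm=\sum_iD_{di}\omega_{di}^\pm r_{di}$ has mean $W$ and variance at most 2. By Chebyshev's inequality, outside an event of probability $CL$, all four ratios $\hat W_d^\pm/W$ are within $\sqrt L/2$ of one. Then $\kappa_d^\pm=W/\hat W_d^\pm$ satisfies $|1-\kappa_d^\pm|\le\sqrt L$.

Let $r_{di}'$ be the residuals at any other point $(a_1',a_0',t')$, and put
\[
e_1^\pm=\mp(a_1'-a_1)+(t'-t),\qquad e_0^\pm=\mp(a_0'-a_0)-(t'-t).
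\]
These four numbers sum to zero, and $r_{di}'\ge r_{di}+e_d^\pm$ whenever $\omega_{di}^\pm r_{di}>0$. Using $r'^2\ge2\kappa rr'-\kappa^2r^2$, we obtain
\[
\sum_{d,i}D_{di}r_{di}'^2\ge\sum_{d,\pm}\big(1-(1-\kappa_d^\pm)^2\big)\sum_iD_{di}\omega_{di}^\pm r_{di}^2+2W\sum_{d,\pm}e_d^\pm\ge(1-L)U .
\]
The minimum of the left side over $(a_1',a_0',t')$ is $\hat s_*^2$, which proves \eqref{e:low}.

\emph{Step 3: The tail bound.} Discard the events in \eqref{e:trunc} and \eqref{e:low} and the event $|\Delta|>1/4$. Their total probability is at most $CL$. On what remains, $\hat S^2\ge1+\Delta-4L$. Since $\sqrt{1+x}\ge1+x/2-x^2/2$ for $x\ge-1$, it follows that
\[
\hat S\ge1+\Delta/2-\Delta^2-3L .
\]
So $\hat\tau-\theta>z\hat S$ implies
\[
X:=T-z\Delta/2>z'-z\Delta^2\ge z/2,\qquad\text{where }z'=z-(3z+1)L .
\]
The statistic $X$ has coefficients $x_i=\bar c_i-z\delta_i/2$. By \eqref{e:mom} and H\"older's inequality,
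\[
\sigma^2:=H(x)\le1+C_zL,\qquad\sum v_i|x_i|^3\le C_zL .
\]
If $8\sigma^2/z^2\le1-\Phi(z)$, then $\PR(X\ge z/2)\le1-\Phi(z)$ by Lemma \ref{l:var} and Chebyshev's inequality, and we are done.

Otherwise $\sigma$ is bounded below by a constant depending only on $z$, and Lemma \ref{l:be} applies with $\beta\le C_zL$. Its first part gives
\[
\PR(X>z'-zL)\le1-\Phi(z)+C_zL .
\]
It remains to consider $z'-z\Delta^2<X\le z'-zL$. In that case $\Delta^2>L$, so $2^{-k-1}<|\Delta|\le2^{-k}$ for some $k\ge2$ with $4^{-k}>L$, and $X\in[z'-z4^{-k},z']$. By the second part of Lemma \ref{l:be} and \eqref{e:mom}, these events have total probability at most
\[
C_z\sum_{k\ge2}4^{-k}\,2^{3k/2}L\le C_zL .
\]
The other tail follows by changing the sign of all outcomes.
\end{proof}

\paragraph{Proof of Proposition \ref{p:asym}}
\begin{proof}
We keep the preceding notation. By \eqref{e:low} and $\Var[\Delta]\le2L$, we have $\hat S^2\ge1-o_p(1)$. Together with $\hat S^2\ge0$ and $\E_R[\hat S^2]\le1$, this proves the first claim.

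For the second, \eqref{e:semi} gives $H(\bar c)\to r^2$. Then $T\xrightarrow{d}\mathcal N(0,r^2)$, by Lemma \ref{l:be} if $r>0$ and by Lemma \ref{l:var} if $r=0$. Now apply \eqref{e:trunc} and the first claim.

For the third, pass to a subsequence along which $\Va\to r^2\le1$, $b-\underline b\to x$ and $\overline b-b\to y$, with $x,y\in[0,\infty]$. Then $c$ converges in probability to the $c_0>0$ that solves $\Phi(c_0+x+y)+\Phi(c_0)-1=1-\alpha$. Coverage converges to the $\mathcal N(0,r^2)$ probability of $[-c_0-x,c_0+y]$. This is at least $\Phi(c_0+x)+\Phi(c_0+y)-1$, which is at least $1-\alpha$ because $\Phi$ is concave on $[0,\infty)$.
\end{proof}

\paragraph{Proof of Proposition \ref{p:opt}}
\begin{proof}
\emph{Part 1.} Because $r_d$ is 1-Lipschitz, Minkowski's inequality shows that $\sqrt{\min Q}$ is Lipschitz in $W_2$ when the masses of the $\nu_d$ are fixed. Multiplying the $\nu_d$ by factors tending to one changes $\min Q$ by a factor tending to one. Hence $NV_*\to\cV$ along any sequence of populations chosen from $\mathcal P_N$. Convergence in $W_2$ makes the squared outcomes uniformly integrable under the $F_d$, so $\Lambda(V_*)\to0$. Both claims follow from Proposition \ref{p:asym}, since $c$ is bounded and continuous in $(\overline b-\underline b)/\hat s_*$.

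\emph{Part 2, Step 1: A least favorable population.} Let $P$ attain the maximum in Proposition \ref{p:sharp}. Draw $(\pi_i,Y_i(1),Y_i(0))$ independently from $P$. Fix a realization along which the $\pi_{di}$-weighted empirical laws of $Y_i(d)$, and the $v_i$-weighted empirical law of the pair of outcomes, converge weakly and in second moment to their counterparts under $P$. Put
\[
\epsilon_N=N^{-1}\Big(|N_1-\rho N|+\max_{n\le N}\Big|\sum_{i\le n}\pi_i-\rho n\Big|\Big)\to0,\qquad k=\big\lceil N\max\{\sqrt{\epsilon_N},N^{-1/8}\}\big\rceil=o(N).
\]
Keep the first $N-k$ draws and clip their outcomes to $[-N^{1/4},N^{1/4}]$. Their probabilities sum to $N_1-(\rho+o(1))k$. Append $k$ units with zero outcomes to make the sum exactly $N_1$. Of these, $(\rho+o(1))k$ have $\pi_i=1$, at most one has a fractional probability, and the rest have $\pi_i=0$.

Every vector in $(0,1)^n$ with an integer sum is the vector of marginals of a design satisfying Assumption \ref{a:rej} (Chen, Dempster and Liu, 1994). We have therefore defined a finite population. By uniform integrability, clipping does not affect the limits. Write $\theta_0$ and $V_0$ for the values of $\theta$ and $\Va$ in this population. Then
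\[
W_2(F_d,G_d)\to0,\qquad NV_0\to\mathcal H(P)=\cV,\qquad v/N\to\E_P[\Pi(1-\Pi)]>0 .
\]

\emph{Step 2: Tilting the probabilities.} Let $Z=(\hat\tau-\theta_0)/\sqrt{V_0}=\sum_i(D_i-\pi_i)x_i$, where $x_i=(y_{1i}+y_{0i})/\sqrt{V_0}=O(N^{-1/4})$ uniformly in $i$. For $|h|\le N^{1/8}$, multiply each odds $p_i/(1-p_i)$ by $e^{hx_i}$, leaving $p_i\in\{0,1\}$ unchanged. The new design satisfies Assumption \ref{a:rej} and has likelihood ratio $e^{hZ-K(h)}$, where $K$ is the cumulant generating function of $Z$. Under it,
\[
\theta=\theta_0+\sqrt{V_0}\,K'(h).
\]
By \eqref{e:neg}, its marginals satisfy
\[
|\pi_i'(h)|=|\mathrm{Cov}_h(D_i,Z)|\le2\pi_i(h)(1-\pi_i(h))\max_j|x_j| .
\]
So the log odds of each $\pi_i$ move by $O(N^{-1/8})$, and all the weights $\pi_{di}$ change by factors $1+o(1)$. Thus, uniformly in $|h|\le N^{1/8}$, we still have $W_2(F_d,G_d)\to0$ and $N\Va\to\cV$. Lemma \ref{l:var} now gives $K''(h)\to1$ and $N\Var[\hat\tau]\to\cV$ uniformly. Since $K(0)=K'(0)=0$, we also have $K'(h)\to h$ and $K(h)\to h^2/2$ uniformly on bounded sets.

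For each $h$ and each sign, reset the common $Y_i(0)$ of the appended always-treated units so that $b=\pm B/\sqrt N$. Then reset the common $Y_i(1)$ of the appended never-treated units so that the average treatment effect equals $\tau_{EATT}$. These outcomes are never observed, so the distribution of the data is unchanged. The required values are $O(N^{5/4}/k)=O(N^{3/8})$.

Let $\mathcal P_N$ be the resulting set of populations. It is local. RR's condition (a) holds because $v/N$ has a positive limit, (b) because $\max_i|x_i|\to0$, and (c) because all outcomes are $O(N^{3/8})$.

\emph{Step 3: Averaging over $h$.} Fix a large $A$. Let $h$ be uniform on $[-A,A]$, and let the sign of $b$ be an independent fair coin. Below, $\eta$ denotes deterministic quantities with $\lim_{A\to\infty}\limsup_N|\eta|=0$. By Chebyshev's inequality,
\[
\mathbb P(|Z|>A-\sqrt A)\le\mathbb P(|h|>A-2\sqrt A)+\mathbb P(|Z-h|>\sqrt A)\le\eta .
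\]
Given the data, the sign remains a fair coin independent of $h$, and $h$ has density proportional to $e^{hZ-K(h)}$ on $[-A,A]$. When $|Z|\le A-\sqrt A$, this density is at most $(1+\eta)\varphi(h-Z)$. Let
\[
J^\pm=\big\{h\in[-A,A]:\theta_0+\sqrt{V_0}K'(h)\mp B/\sqrt N\in\cC\big\}.
\]
Averaging coverage over the prior, a valid $\cC$ must satisfy
\begin{equation}\label{e:bayes}
1-\alpha\le\eta+\E\Big[\frac12\sum_\pm\int_{J^\pm}\varphi(h-Z)\,dh\Big].
\end{equation}

For (a), write $z=z_{1-\alpha/2}$. Every measurable set $J$ satisfies
\[
\int_J\big(\varphi(h-Z)-\varphi(z)\big)dh\le\int\big(\varphi(u)-\varphi(z)\big)_+du=1-\alpha-2z\varphi(z).
\]
With $B=0$ we have $J^+=J^-$, so \eqref{e:bayes} gives $\E|J^+|\ge2z-\eta$. Since $K''\to1$, we have $|J^+|\le(1+o(1))|\cC|/\sqrt{V_0}$. Letting $N\to\infty$ and then $A\to\infty$ proves (a).

For (b), we may assume $\chi'>B$. Put $x=\chi'/\sqrt\cV$ and $\beta=B/\sqrt\cV$. If $\cC$ is an interval with $\sqrt N|\cC|\le2\chi'$, then for some $w$ the set $J^\pm-Z$ lies within distance $x+o(1)$ of $w\pm\beta$. Up to $o(1)$, the bracket in \eqref{e:bayes} is then at most
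\[
\frac12\sum_\pm\big[\Phi(x\pm\beta+w)+\Phi(x\pm\beta-w)\big]-1\le\Phi(x+\beta)+\Phi(x-\beta)-1=:1-\alpha-\epsilon .
\]
Here we used $\Phi(a+w)+\Phi(a-w)\le2\Phi(a)$ for $a\ge0$. We have $\epsilon>0$ because $\chi'<\chi$. The bracket never exceeds one, so \eqref{e:bayes} gives $\mathbb P(\sqrt N|\cC|>2\chi')\ge\epsilon-\eta$. This proves (b).
\end{proof}

\paragraph{Proof of Corollary \ref{c:lin}}
\begin{proof}
Let $\hat s_*$ be computed from the artificial outcomes. Minkowski's inequality gives
\[
|\hat s_\psi-\hat s_*|^2\le\sum_i(\hat\psi_i-\psi_{D_i,i})^2=o_p(V_*).
\]
The linear term in the expansion of $\hat\beta$ is $\hat\tau-\theta$ for these outcomes. Coverage follows from Proposition \ref{p:asym}, applied along subsequences on which $\Va/V_*$ converges. Taking $a_1=a_0=t=0$ gives the last claim.
\end{proof}

\section{A Berry--Esseen Bound with an Absolute Constant}

\begin{lem}\label{l:be}
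Let $\sigma^2=H(x)>0$, $X=\sigma^{-1}\sum_i(D_i-\pi_i)x_i$ and $\beta=\sigma^{-3}\sum_iv_i|x_i|^3$.
\begin{enumerate}
\item $\sup_y|\PR(X\le y)-\Phi(y)|\le C\beta$.
\item For any $\Delta=\sum_i(D_i-\pi_i)\delta_i$, any $\lambda>0$ and any interval $I$,
\[
\PR(|\Delta|>\lambda,\ X\in I)\le C(|I|+\beta)\,\lambda^{-3/2}\sum_iv_i|\delta_i|^{3/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For the second part it suffices to show, for all $\delta$ and $j$, that
\begin{equation}\label{e:loc}
\E_R[\Delta^2;X\in I]\le C(|I|+\beta)\sum_iv_i\delta_i^2,\qquad\E_R[|D_j-\pi_j|;X\in I]\le C(|I|+\beta)v_j .
\end{equation}
Indeed, split $\Delta$ according to whether $|\delta_i|\le\lambda$. Apply Markov's inequality with the first bound to the small terms, and with the second bound to the large terms. If $\beta$ exceeds a fixed constant, the first part is trivial and \eqref{e:loc} follows from Lemma \ref{l:var}. So assume that $\beta$ is small.

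\emph{Step 1: Comparison with independent assignment.} Delete the units with $v_i=0$, and let $n$ be the number treated among the rest. Multiplying all odds by a constant does not change the design, so we may assume $\sum p_i=n$. Let $B_i$ be independent Bernoulli$(p_i)$ variables, and put
\[
S=\sum B_i,\qquad\xi_i=B_i-p_i,\qquad q_i=p_i(1-p_i),\qquad q=\sum q_i,\qquad f_i(y)=\E e^{\ii y\xi_i}.
\]
Then $|f_i(y)|\le\exp(-q_i(1-\cos y))$, and this bound is at least $e^{-1/2}$. An integer mean of $S$ is also a mode (Darroch, 1964). Chebyshev's inequality therefore gives $P_0:=\mathbb P(S=n)\ge C^{-1}(1+q)^{-1/2}$.

Conditioning on $B_i$ shows that
\[
\pi_i-p_i=q_i\big[\mathbb P(S-B_i=n-1)-\mathbb P(S-B_i=n)\big]/P_0 .
\]
By Fourier inversion, the bracket is at most $C\int_{-\pi}^{\pi}|\omega|e^{-q(1-\cos\omega)}d\omega\le C/(1+q)$ in absolute value. Hence
\begin{equation}\label{e:pq}
|v_i-q_i|\le|\pi_i-p_i|\le Cq_i(1+q)^{-1/2}.
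\end{equation}
H\"older's inequality gives $\beta\ge v^{-1/2}$, and \eqref{e:pq} gives $v\le Cq$. So $q^{-1/2}\le C\beta$ and $v_i/q_i=1+O(\beta)$.

Write $x_i=\gamma+\tilde\sigma u_i$ with $\tilde\sigma>0$, $\sum q_iu_i=0$ and $\sum q_iu_i^2=1$. Then $\tilde\sigma/\sigma=1+O(\beta)$, and $\tilde\beta=\sum q_i|u_i|^3$ satisfies $q^{-1/2}\le\tilde\beta\le C\beta$. With $\tilde X=\sum(D_i-p_i)u_i$, we have
\[
X=(\tilde\sigma/\sigma)(\tilde X-\E_R\tilde X).
\]

\emph{Step 2: Fourier representation.} Put $y_j=tu_j+\omega$. For any function $Z$ of the assignment,
\begin{equation}\label{e:four}
\E_R\big[Z(D)e^{\ii t\tilde X}\big]=\frac1{2\pi P_0}\int_{-\pi}^{\pi}\E\big[Z(B)e^{\ii\sum_jy_j\xi_j}\big]d\omega .
\end{equation}
Let $|t|\le1/\tilde\beta$, so that $t^2\le q$. Since $|\sum q_je^{\ii tu_j}-(q-t^2/2)|\le\tilde\beta|t|^3/6$, we have
\[
\sum_jq_j(1-\cos y_j)\ge(q-t^2/2)(1-\cos\omega)+\frac{t^2}2-\frac{\tilde\beta|t|^3}6\ge\frac{q\omega^2}{\pi^2}+\frac{t^2}3=:G .
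\]
The product of the $|f_j(y_j)|$, with up to two factors omitted, is thus at most $e^{1-G}$.

\emph{Step 3: The first part.} Direct differentiation gives $f_j'(y)=-q_jy\int_0^1e^{\ii y(s-p_j)}ds$. Hence
\[
|f_j'(y)|\le q_j|y|,\qquad|f_j'(y)+q_jyf_j(y)|\le q_jy^2/2 .
\]
Let $\Psi=\prod_jf_j(y_j)$. Since $\sum q_ju_jy_j=t$ and $\sum q_j|u_j|\le\sqrt q\le\tilde\beta q$,
\[
|\partial_t\Psi+t\Psi|\le Ce^{-G}\sum_jq_j|u_j|y_j^2\le C\tilde\beta(t^2+q\omega^2)e^{-G}.
\]
By \eqref{e:four}, the characteristic function $\phi$ of $\tilde X$ therefore satisfies
\[
|\phi'(t)+t\phi(t)|\le C\tilde\beta(1+t^2)e^{-t^2/3}\qquad(|t|\le1/\tilde\beta).
\]
At $t=0$ this gives $|\E_R\tilde X|\le C\tilde\beta$. Integrating the derivative of $e^{t^2/2}\phi(t)$ gives
\[
|\phi(t)-e^{-t^2/2}|\le C\tilde\beta|t|(1+t^2)e^{-t^2/3}.
\]
Esseen's smoothing inequality bounds the Kolmogorov distance of $\tilde X$ from the standard normal by $C\tilde\beta$. Shifting by $O(\beta)$ and rescaling by $1+O(\beta)$ proves the first part.

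\emph{Step 4: The bounds \eqref{e:loc}.} The event $X\in I$ places $\tilde X$ in an interval of length $\ell=C(|I|+\beta)\ge\tilde\beta$. Majorizing its indicator by a multiple of the Fej\'er kernel gives, for $Z\ge0$,
\[
\E_R[Z;X\in I]\le C\ell\int_{|t|\le1/\ell}\big|\E_R[Ze^{\ii t\tilde X}]\big|\,dt .
\]
For $Z=|D_j-p_j|$, the integrand in \eqref{e:four} has modulus at most $Cq_je^{-G}$. For $Z=(\sum_j\delta_j(D_j-p_j))^2$, expanding the square bounds it by
\[
Ce^{-G}\Big[\sum q_j\delta_j^2+\Big(\sum q_j|\delta_jy_j|\Big)^2\Big]\le Ce^{-G}(1+t^2+q\omega^2)\sum q_j\delta_j^2 .
\]
Integrating over $\omega$ and $t$ proves \eqref{e:loc} with $p_i$ as the centering in place of $\pi_i$. By \eqref{e:pq} and the Cauchy--Schwarz inequality, the change of centering satisfies
\[
\Big(\sum_j\delta_j(\pi_j-p_j)\Big)^2\le C\sum_jq_j\delta_j^2,\qquad|\pi_j-p_j|\le Cq_j .
\]
The first part gives $\PR(X\in I)\le C(|I|+\beta)$. Since $q_j\le Cv_j$, this proves \eqref{e:loc}.
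\end{proof}

\end{document}
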